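\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate,hyperref}

\newcommand{\bC}{\mathbf C}
\newcommand{\bP}{\mathbf P}
\newcommand{\cO}{\mathcal O}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bd}{\mathbf d}
\newcommand{\mm}{\mathbf m}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Aut}{Aut}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{keylemma}[equation]{Key Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{facts}[equation]{Facts}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\begin{document}

\title[Necks and Small Resolutions]{Necks of Permutations\\ and Small Resolutions of Schubert Varieties}
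\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Schubert varieties, small resolutions, crepant resolutions, Gelfand-MacPherson resolutions, Kazhdan-Lusztig basis}
\subjclass[2020]{14M15, 14E15, 05E14}

\begin{abstract}
We determine which Schubert varieties $X_w$ of type A have a projective resolution that contracts no divisor.
The only obstruction is a convex configuration in the inversion poset of $w$, which we call a neck, and in its absence a Gelfand-MacPherson resolution works.
We go on to classify the Gorenstein Schubert varieties of type A with a crepant resolution, and those with a small resolution.
For Gorenstein $X_w$ this confirms Larson's suggestion that a small resolution, if one exists, can be chosen of Bott-Samelson type.
We also show that the suggestion fails for a Schubert variety of type $A_6$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

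\section*{Introduction}

A small resolution of a Schubert variety turns its Kazhdan-Lusztig polynomials into Poincar\'e polynomials of fibers.
Zelevinski\u\i\ \cite{Ze} found such resolutions for all grassmannian Schubert varieties, which raised the problem of deciding when they exist.
Perrin \cite{Pe} solved it for minuscule Schubert varieties by listing their relative minimal models, and Schmidt \cite{Sch} treated the cominuscule ones.
In the full flag variety of type A, there are results for pattern avoiding families \cite{BW,La,AS} and a classification in $S_n$ for $n\le6$ \cite{La}.

Let $G_w=\overline{B\dot wB}$ and $X_w=G_w/B$.
The resolutions in all these works come from multiplication maps
\begin{equation}\label{eq:mu}
\mu\colon G_{w_0}\times^{Q_1}\cdots\times^{Q_m}G_{w_m}/B\to X_w,
\end{equation}
where the $Q_i$ are parabolic subgroups.
Larson \cite{La} proved that in simply laced type every resolution \eqref{eq:mu} is a Gelfand-MacPherson resolution, that is, the $G_{w_i}$ can be taken to be parabolic subgroups.
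He suggested that a Schubert variety with a small resolution always has one of the form \eqref{eq:mu}.
To decide this, or to classify in arbitrary rank, one must control resolutions that are not given by any construction.
We do so for $G=GL(n,\bC)$.

Call a resolution \emph{Mori-small} if it contracts no divisor.
Every small resolution is Mori-small.
Our main result, Theorem~\ref{thm:main}, says that for every $w\in S_n$ the following are equivalent:
\begin{enumerate}[(i)]
\item $X_w$ has a projective Mori-small resolution;
\item $X_w$ has a Mori-small Gelfand-MacPherson resolution;
\item $w$ has no neck.
\end{enumerate}
A \emph{neck} (Definition~\ref{def:neck}) is a convex piece of the inversion poset in which two antichains of size $k$ are joined through only $k-1$ chains.
The smallest one is $45312$, and every width $k\ge2$ is needed.
The result carries over to all partial flag varieties of type A.

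For Gorenstein $X_w$ we settle the existence of small resolutions completely, with no projectivity assumption.
By Theorem~\ref{thm:crepant}, $X_w$ has a crepant resolution exactly when $w$ has no neck.
By Theorem~\ref{thm:small}, it has a small resolution exactly when, in addition, a weighted form of Deodhar's inequality holds for one (any) reduced expression.
In that case a small resolution of the form \eqref{eq:mu} exists, and the Kazhdan-Lusztig basis element of $w$ is an explicit product of linear factors.

The Gorenstein hypothesis cannot be removed from Larson's suggestion.
We show in Theorem~\ref{thm:counter} that $X_{7324651}$ has a small resolution, but none of the form \eqref{eq:mu}.
So the statement that holds for all $w$ is the one about Mori-small resolutions.
We do not decide which non-Gorenstein $X_w$ without necks have a small resolution.

The closest earlier work, besides \cite{La,Pe}, is that of Agrawal-Sotirov \cite{AS}.
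For $w$ avoiding $4231$ they show that a small Gelfand-MacPherson resolution can exist only if $w$ avoids $45312$, and they find the only candidate.
Parisi-Skandera-Spahiu-Wang \cite{PSSW} give obstructions to the corresponding factorizations in the Hecke algebra.
Like the constructions in \cite{Ze,AS}, ours removes grassmannians from $w$ recursively.
The new point is Key Lemma~\ref{lem:key}, which selects one whose removal creates neither an exceptional divisor nor a neck.

\numberwithin{equation}{section}

\section{Inversion Posets}

We attach a poset to a permutation and define its necks.
Then we recall how this poset describes divisors on $X_w$, and we lift the action of $B$ to Mori-small resolutions.

Let $G=GL(n,\bC)$, with upper triangular Borel subgroup $B$ and diagonal torus $T$.
We regard $w\in S_n$ as the word $w(1)\cdots w(n)$, and write $\pos(x)=w^{-1}(x)$ for the position of the letter $x$.
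If $x$ precedes $y$ in the word, we write
\[
x\prec y\quad\text{if }x>y,\qquad\qquad x\lhd y\quad\text{if }x<y.
\]
Both relations are partial orders, and two distinct letters are comparable in exactly one of them.
The words chain, antichain, maximal and convex will refer to the \emph{inversion poset} $\prec$.
A set is convex if it contains every $y$ such that $x\prec y\prec z$ for two of its elements $x,z$.
An \emph{edge} is a covering pair $(x,y)$ with $x\prec y$.
A \emph{path} is a saturated chain, possibly a single letter.

We always list an antichain $\ba=(a_1,\ldots,a_k)$ so that $a_1\lhd\cdots\lhd a_k$.
For antichains of the same size, $\ba\preceq\bb$ means that $a_i\preceq b_i$ for all $i$.

\begin{definition}\label{def:neck}
A \emph{neck} of width $k\ge2$ consists of antichains $\ba,\bb$ of size $k$ and nonempty chains $C_1,\ldots,C_{k-1}$ such that
\[
a_j,a_{j+1}\prec c\prec b_j,b_{j+1}\qquad\text{for all }c\in C_j,
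\]
and such that $\ba\cup C_1\cup\cdots\cup C_{k-1}\cup\bb$ is convex.
\end{definition}

\begin{example}
The permutation $45312$ is a neck of width two.
Its occurrence $46312$ in $463152$ is not a neck, because $6\prec5\prec2$.
The permutation $47318625$ has no neck of width two, but it is a neck of width three, with $\ba=(4,7,8)$, $C_1=\{3\}$, $C_2=\{6\}$ and $\bb=(1,2,5)$.
\end{example}

A \emph{resolution} $f\colon Y\to X_w$ is a proper birational morphism from a smooth variety.
It is \emph{small} if, for every $r>0$, the points with fiber of dimension at least $r$ form a set of codimension greater than $2r$.
It is \emph{Mori-small} (the term is taken from \cite{Sch}) if it has no exceptional divisor.

We use the following coordinates near $\dot wB$.
Let $v_x=e_x+\sum u_{xy}e_y$, summed over the letters $y$ after $x$, and let $F_i$ be the span of $v_{w(1)},\ldots,v_{w(i)}$.
The open cell of $X_w$ consists of the flags $F$ with $u_{xy}=0$ unless $x\prec y$.
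The vector $\partial_{xy}=\partial/\partial u_{xy}$ has $T$-weight $\epsilon_y-\epsilon_x$.

For an edge $e=(x,y)$, let $D_e$ be the Schubert variety of the word obtained by exchanging $x$ and $y$.
For an integer function $\lambda$ on the letters, put
\[
D(\lambda)=\sum_{e=(x,y)}\bigl(\lambda(y)-\lambda(x)\bigr)D_e.
\]
Given a reduced expression $w=s_1\cdots s_\ell$, let $x_j\prec y_j$ be the letters exchanged in passing from $s_1\cdots s_{j-1}$ to $s_1\cdots s_j$.
Let $\nu\colon Z\to X_w$ be the Bott-Samelson resolution, with normal crossing boundary $Z_1+\cdots+Z_\ell$.

\begin{facts}\label{facts:divisors}
The following are standard; see \cite[\S\S1.4, 2.1, 2.2]{Br} and \cite{Dem}.
\begin{enumerate}[(a)]
\item $X_w$ is normal and Cohen-Macaulay.
The $D_e$ are the components of the complement of the open cell, and they form a basis of the class group.
\item If $\lambda$ is $0$ on the first $i$ letters and $1$ on the others, then $D(\lambda)$ is the divisor of a Pl\"ucker coordinate of $F_i$.
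The Cartier classes are exactly the classes of the divisors $D(\lambda)$, for arbitrary $\lambda$.
\item $-K_{X_w}=D(\pos)+\sum_eD_e$ and $-K_Z=\nu^*D(\pos)+\sum_jZ_j$.
\item $\nu^*D(\lambda)=\sum_j(\lambda(y_j)-\lambda(x_j))Z_j$, and $Z_j$ is exceptional if and only if $(x_j,y_j)$ is not an edge.
\end{enumerate}
\end{facts}

The graph of edges was used in \cite{BMB} to characterize factorial Schubert varieties.
By (a)--(c), $X_w$ is Gorenstein if and only if there is a function $\rk$ with $\rk(y)-\rk(x)=1$ for every edge $(x,y)$; see also \cite{WY}.
In that case we put $h(x,y)=\rk(y)-\rk(x)$ for $x\prec y$, and $h_j=h(x_j,y_j)$.
Then (c) and (d) give
\begin{equation}\label{eq:discrepancy}
-K_{X_w}=D(\pos+\rk),\qquad K_Z-\nu^*K_{X_w}=\sum_j(h_j-1)Z_j.
\end{equation}
Every exceptional $Z_j$ has $h_j\ge2$.
So a Gorenstein $X_w$ is terminal, and its crepant resolutions are exactly its Mori-small resolutions.

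\begin{lemma}\label{lem:action}
The action of $B$ lifts to every Mori-small resolution $f\colon Y\to X_w$.
In particular, $f$ is an isomorphism over the open cell.
\end{lemma}

\begin{proof}
Since $f_*\cO_Y=\cO_{X_w}$, Blanchard's lemma \cite[\S4.2]{BSU} gives a homomorphism of connected algebraic groups $\Aut^0(Y)\to\Aut^0(X_w)$.
It is injective because $f$ is birational.
The map $f$ is an open embedding outside a subset of codimension at least two in $Y$, so every vector field on $X_w$ lifts to $Y$.
Hence the homomorphism is surjective on Lie algebras, and it is an isomorphism.
\end{proof}

We will pass to patterns by taking fixed points, as in \cite{BB}.
For a set $A$ of letters, let $T_A\subseteq T$ consist of the matrices that are scalar on $\bC^A$.
Its fixed locus in the open cell is given by $u_{xy}=0$ unless $x,y\in A$.
The closure $X_A$ of this locus in $X_w$ is the Schubert variety of the subword $A$ in the flag variety of $\bC^A$.
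For $Y$ as in Lemma~\ref{lem:action}, the closure $Y_A$ in $Y$ is a component of the smooth fixed locus $Y^{T_A}$.
Thus $Y_A\to X_A$ is a resolution, although it need not be Mori-small.

\section{Linkages}

In this section we show that, in the absence of necks, any two antichains $\ba\preceq\bb$ can be joined by paths that run side by side.
This is the property that survives the recursion of \S\ref{sec:GM}.

A letter $x$ is \emph{left} of a path $\pi$ if $x\lhd y$ for some $y\in\pi$, and \emph{right} of $\pi$ if $y\lhd x$ for some $y\in\pi$.

\begin{definition}
Let $\ba\preceq\bb$ be antichains of size $k$, and let $\pi_i$ be a path from $a_i$ to $b_i$.
A \emph{cross-section} is an antichain $\mm$ with $m_i\in\pi_i$ for all $i$.
The paths form a \emph{linkage} of $\ba\preceq\bb$ if each letter of each $\pi_i$ is the $i$th entry of a cross-section.
We call $w$ \emph{linked} if every pair $\ba\preceq\bb$ has a linkage.
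\end{definition}

\begin{facts}\label{facts:link}
Let $\ba\preceq\bb$, and let $\pi_l$ be any paths from $a_l$ to $b_l$.
\begin{enumerate}[(a)]
\item Suppose $a_i\preceq x\preceq b_j$ for some $i,j$.
For each $l$, exactly one of the following holds: $x$ is on $\pi_l$, left of $\pi_l$, or right of $\pi_l$.
\item Every letter of $\pi_i$ is left of $\pi_{i+1}$ if and only if every letter of $\pi_{i+1}$ is right of $\pi_i$.
The paths form a linkage if and only if this holds for all $i$, and then they are disjoint.
\item Cutting a linkage at a cross-section $\mm$ gives linkages of $\ba\preceq\mm$ and $\mm\preceq\bb$.
Conversely, for any antichain $\mm$, linkages of $\ba\preceq\mm$ and $\mm\preceq\bb$ concatenate to a linkage.
\end{enumerate}
\end{facts}

\begin{proof}
(a) Any two of the alternatives would give two letters of $\pi_l$ related by $\lhd$.
If none holds, $x$ is comparable with all of $\pi_l$ without lying on it.
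Since $\pi_l$ is saturated, $x\prec a_l$ or $b_l\prec x$.
Then $a_i\prec a_l$ or $b_l\prec b_j$, which is impossible.

(b) By (a), both conditions say that there are no $x\in\pi_i$ and $y\in\pi_{i+1}$ with $y\unlhd x$.
If they hold for all $i$, any letter extends to a cross-section one entry at a time.
The converse is clear, and disjointness follows from (a).

(c) The condition in the proof of (b) passes to subpaths.
Conversely, a cross-section of either part is a cross-section of the concatenation.
\end{proof}

If $x\preceq x'$ lie on the same path of a linkage, then cutting twice gives cross-sections $\mm\preceq\mm'$ through $x$ and $x'$.
By (c), the part of the linkage between them can be replaced by any linkage of $\mm\preceq\mm'$.
We call this \emph{splicing}.

\begin{proposition}\label{prop:linked}
If $w$ has no neck, then $w$ is linked.
\end{proposition}

\begin{proof}
Suppose that $\ba\preceq\bb$ has no linkage.
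Choose the pair with $k$ minimal, and then with $\sum_i\#\{x\mid a_i\preceq x\preceq b_i\}$ minimal.
Then $k\ge2$.
By Facts~\ref{facts:link}~(c), the only antichains $\mm$ with $\ba\preceq\mm\preceq\bb$ are $\ba$ and $\bb$.

Choose a linkage $\pi_1,\ldots,\pi_{k-1}$ of the first $k-1$ entries and a linkage $\rho_2,\ldots,\rho_k$ of the last $k-1$ entries.
Then
\begin{equation}\label{eq:ends}
x\in\pi_j,\ y\in\rho_{j+1},\ x\lhd y\quad\Longrightarrow\quad(x,y)=(a_j,a_{j+1})\text{ or }(b_j,b_{j+1}).
\end{equation}
Indeed, a cross-section of $\pi_1,\ldots,\pi_j$ through $x$ and one of $\rho_{j+1},\ldots,\rho_k$ through $y$ together form an antichain between $\ba$ and $\bb$.

Let $C_j=\pi_j\smallsetminus\{a_j,b_j\}$.
If $C_j$ were empty, then $\pi_1,\ldots,\pi_j,\rho_{j+1},\ldots,\rho_k$ would be a linkage.
So $C_j\neq\emptyset$.
Let $c\in C_j$.
The relation $c\lhd a_{j+1}$ is excluded by \eqref{eq:ends}, the relation $a_{j+1}\unlhd c$ would give $a_j\lhd c$, and $c\prec a_{j+1}$ would give $a_j\prec a_{j+1}$.
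Hence $a_{j+1}\prec c$, and in the same way $c\prec b_{j+1}$.
To obtain a neck, it remains to prove convexity.

Suppose that $a_i\prec x\prec b_{i'}$ for some $i,i'$, and that $x$ lies in no $C_l$.
By Facts~\ref{facts:link}, there is $0\le j\le k-1$ such that $x$ is right of $\pi_l$ for $l\le j$ and left of $\pi_l$ for $l>j$.
We claim that $a_{j+1}\prec x$.
Certainly $x\not\preceq a_{j+1}$.
The relation $a_{j+1}\lhd x$ contradicts the choice of $j$ if $j+1<k$, and it contradicts $a_i\prec x$ if $j+1=k$.
Suppose that $x\lhd a_{j+1}$.
If $j=0$, this contradicts $a_i\prec x$.
If $j>0$, take $z\in\pi_j$ with $z\lhd x$.
Then $z=a_j$ by \eqref{eq:ends}, so $a_j\lhd x\lhd a_{j+1}$, which again contradicts $a_i\prec x$.
This proves the claim, and the same argument gives $x\prec b_{j+1}$.

Now choose $m_l\in\pi_l$ with
\[
m_1\lhd\cdots\lhd m_j\lhd x\lhd m_{j+1}\lhd\cdots\lhd m_{k-1}.
\]
If $j<k-1$, then $x$ is comparable with both ends of $\pi_{j+1}$, so $m_{j+1}\in C_{j+1}$ and $a_{j+2}\prec m_{j+1}\prec b_{j+2}$.
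Repeating this, we get $a_{l+1}\prec m_l\prec b_{l+1}$ for all $l>j$.
So the displayed antichain lies between $\ba$ and $\bb$.
It contains $x$, which is a contradiction.
\end{proof}

\section{Gelfand-MacPherson Resolutions}\label{sec:GM}

We construct a Mori-small resolution for every linked permutation.
Each step of the construction deletes one edge from the inversion poset and splits one grassmannian off the resolution.

Until the end of Key Lemma~\ref{lem:key}, let $w$ be linked and different from the identity.
A \emph{run} is a maximal decreasing string of consecutive letters in the word.
Each run is a convex path.
Writing $p^+$ for the letter after $p$, we call the edges $(p,p^+)$ inside runs \emph{descent edges}.
We will often use that, if $(x,z)$ is an edge and $y$ stands between $x$ and $z$ in the word, then
\begin{equation}\label{eq:between}
x\prec y\ \Longrightarrow\ y\lhd z,\qquad\qquad y\prec z\ \Longrightarrow\ x\lhd y.
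\end{equation}

\begin{definition}
Let $(p,p^+)$ be a descent edge in a run $R$.
A pair $\ba\preceq\bb$ of size $k$ \emph{forces} this edge if $a_k\notin R$, $b_k=p^+$, and the last path of every linkage of $\ba\preceq\bb$ uses the edge.
The edge is \emph{forced} if some pair forces it.
\end{definition}

The first descent edge of the word is not forced, because no letter is below its initial letter.
Let $e=(p,p^+)$ be the \emph{last descent edge that is not forced}, and let $R$ be its run.

\begin{lemma}\label{lem:maximal}
The last letter of $R$ is maximal.
\end{lemma}

\begin{proof}
We prove this for $R$ and all later runs, starting with the last run, where it is clear.
Let $x$ be the last letter of such a run, and suppose that the last letter of the next run $R'$ is maximal.
That letter is then the smallest one after $x$, while the first letter of $R'$ is larger than $x$.
So if $x$ is not maximal, $R'$ has a descent edge $(r,r^+)$ with $r>x>r^+$, and $(x,r^+)$ is an edge.

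By the choice of $e$, some pair $\ba\preceq\bb$ forces $(r,r^+)$.
This pair has a linkage, so $a_k\prec r$.
Thus $a_k$ precedes $R'$ and $a_k>r>x$, which gives $a_k\prec x$.
If $k>1$, then $b_{k-1}\lhd r^+$.
All letters from $x$ to $r$ are larger than $r^+$, so $b_{k-1}\lhd x$.
Take a linkage of $\ba\preceq(b_1,\ldots,b_{k-1},x)$, and extend its last path by the edge $(x,r^+)$.
This is a linkage of $\ba\preceq\bb$ that does not use $(r,r^+)$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:avoid}
Let $\pi_1,\ldots,\pi_k$ be a linkage of $\ba\preceq\bb$ in which $\pi_i$ uses $e$.
If $a_i\notin R$ or $b_i\notin R$, then $\ba\preceq\bb$ has a linkage that does not use $e$.
\end{lemma}

\begin{proof}
Suppose first that $a_i\notin R$, and let $(x,z)$ be the edge by which $\pi_i$ enters $R$.
Take cross-sections $\mm\preceq\mm'$ of $\pi_1,\ldots,\pi_i$ through $x$ and $p^+$.
Since $e$ is not forced, $\mm\preceq\mm'$ has a linkage whose last path $\sigma$ does not use $e$.
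Splice it into $\pi_1,\ldots,\pi_i$.

An interior letter $y$ of $\sigma$ is not in $R$, since otherwise $\sigma$ would use $e$.
So $y$ precedes $R$, and $y\lhd z$ by \eqref{eq:between}.
If $i<k$, it follows that every letter of the new $i$th path is left of $\pi_{i+1}$.
We therefore have a linkage of $\ba\preceq\bb$.
Its $i$th path contains $p^+$ and does not use $e$, so none of its paths uses $e$.

Now suppose that $b_i\notin R$, and let $(z,y)$ be the edge by which $\pi_i$ leaves $R$.
Then $p^+\preceq z$, and $z$ is not the last letter of $R$ by Lemma~\ref{lem:maximal}.
So $(z,z^+)$ is a descent edge later than $e$, and some pair $\bc\preceq\bd$ forces it.
By the first case, this pair has a linkage whose last path does not use $e$.
That path enters $R$ by an edge $(x,z')$ with $p\prec z'$.
Let $\bc'$ be a cross-section through $x$.
By concatenation, the last path of every linkage of $\bc'\preceq\bd$ contains $z$.

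Take cross-sections $\mm\preceq\mm'$ of $\pi_i,\ldots,\pi_k$ through $p$ and $y$.
By \eqref{eq:between} we have $x\lhd p$ and $z^+\lhd y$.
Hence the juxtapositions
\[
(\bc',\mm)\preceq(\bd,\mm')
\]
are antichains, and they have a linkage.
Its path from $x$ to $z^+$ contains $z$.
So its path $\sigma$ from $p$ to $y$ does not contain $z$, and leaves $R$ before $z$.
Splice the resulting linkage of $\mm\preceq\mm'$ into $\pi_i,\ldots,\pi_k$.

The letters of $\sigma\cap R$ lie on $\pi_i$.
Every other interior letter $y'$ of $\sigma$ comes after $R$, so $z\lhd y'$ by \eqref{eq:between}.
If $i>1$, it follows that every letter of the new $i$th path is right of $\pi_{i-1}$.
We have obtained a linkage of $\ba\preceq\bb$ whose $i$th path still contains $p$, but leaves $R$ earlier.
Repeat until it leaves $R$ at $p$.
\end{proof}

\begin{keylemma}\label{lem:key}
Write $R=R^-R^+$, where $R^-$ ends with $p$, and let $u$ be obtained from $w$ by replacing $R^-R^+$ with $R^+R^-$.
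Then $u$ is linked, and its edges are the edges of $w$ other than $e$.
\end{keylemma}

\begin{proof}
The order $\prec_u$ is obtained from $\prec_w$ by deleting the pairs in $R^-\times R^+$, and $\lhd_u$ is obtained from $\lhd_w$ by adding the pairs in $R^+\times R^-$.
So every edge of $w$ other than $e$ is an edge of $u$.
Call a linkage for $u$ \emph{good} if it uses only these edges.
It suffices to find a good linkage for every pair $\ba\preceq\bb$ of antichains of $u$, since the case $k=1$ then shows that $u$ has no further edges.
We use induction on $k$ and, for fixed $k$, on how many of $\ba,\bb$ meet both $R^-$ and $R^+$.

If neither does, then $\ba\preceq\bb$ is also a pair of antichains of $w$, and no $(a_i,b_i)$ lies in $R^-\times R^+$.
By Lemma~\ref{lem:avoid}, it has a linkage for $w$ that does not use $e$.
Cross-sections for $w$ are cross-sections for $u$, so this linkage is good.

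Suppose that $\ba$ meets both parts.
Then $a_i\in R^+$ and $a_{i+1}\in R^-$ for some $i$.
Take a good linkage $\pi_{i+1},\ldots,\pi_k$ of the last $k-i$ entries.
If $\pi_{i+1}\subseteq R^-$, then $a_i\lhd_ux$ for all $x\in\pi_{i+1}$, and we can adjoin any good linkage of the first $i$ entries.

Otherwise $\pi_{i+1}$ leaves $R^-$ by an edge $(z,y)$ of $w$ with $y\notin R$, and $a_i\lhd y$ by \eqref{eq:between}.
Let $\mm$ be a cross-section of $\pi_{i+1},\ldots,\pi_k$ through $y$.
Then $\ba'=(a_1,\ldots,a_i,\mm)$ is an antichain of $u$ disjoint from $R^-$, so $\ba'\preceq\bb$ has a good linkage by induction.
The one-letter paths $a_1,\ldots,a_i$, with the parts of $\pi_{i+1},\ldots,\pi_k$ up to $\mm$, form a good linkage of $\ba\preceq\ba'$.
Concatenate the two.

Finally, suppose that $b_i\in R^+$ and $b_{i+1}\in R^-$.
We argue in the same way with a good linkage $\pi_1,\ldots,\pi_i$.
If $\pi_i\subseteq R^+$, we adjoin a good linkage of the other entries.
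Otherwise $\pi_i$ enters $R^+$ from a letter $x\notin R$, and $x\lhd b_{i+1}$ by \eqref{eq:between}.
We take a cross-section $\mm$ through $x$, apply induction to $\ba\preceq(\mm,b_{i+1},\ldots,b_k)$, and concatenate.
\end{proof}

Let $\tau(w)$ be the set of right descents of $w$.
Let $P_I$ be the standard parabolic subgroup of a set $I$ of simple reflections, and let $w_I$ be the longest element of its Weyl group $W_I$.
A \emph{Gelfand-MacPherson resolution} \cite{GM} is a birational multiplication map
\begin{equation}\label{eq:GM}
\mu\colon P_{I_0}\times^{Q_1}\cdots\times^{Q_m}P_{I_m}/B\to X_w,\qquad Q_j=P_{I_{j-1}\cap I_j}.
\end{equation}
By \cite[\S1]{La}, a multiplication map onto $X_w$ is birational as soon as its domain has dimension $\ell(w)$.

\begin{theorem}\label{thm:GM}
If $w$ is linked, then $X_w$ has a Mori-small resolution \eqref{eq:GM} with $I_m=\tau(w)$.
\end{theorem}

\begin{proof}
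Let $m$ be the number of edges of $w$.
Repeated use of Key Lemma~\ref{lem:key} gives permutations $w=u_m,u_{m-1},\ldots,u_0$, where $u_0$ is the identity.
Put $I_j=\tau(u_j)$.
Since $u_{j-1}$ arises from $u_j$ by exchanging two parts $R^-,R^+$ of a run, we have $G_{u_{j-1}}P_{I_j}=G_{u_j}$ and $\#(I_j\smallsetminus I_{j-1})=1$.
Moreover,
\[
\ell(u_j)-\ell(u_{j-1})=\#R^-\cdot\#R^+=\dim P_{I_j}/Q_j.
\]
So \eqref{eq:GM} is a resolution $Y\to X_w$.
Being an iterated bundle of flag varieties, $Y$ has Picard number
\[
\sum_{j=0}^m\#I_j-\sum_{j=1}^m\#(I_{j-1}\cap I_j)=m.
\]
By equivariance, $\mu$ is an isomorphism over the open cell, which is an affine space.
Hence the prime divisors of $Y$ outside this cell form a basis of the Picard group.
The strict transforms of the $D_e$ already give $m$ of them, so there is no exceptional divisor.
\end{proof}

\begin{example}
In $w=463152$, the edge $(5,2)$ is forced by $(4,6)\preceq(1,2)$, and $(3,1)$ is forced by $(4)\preceq(1)$.
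So $e=(6,3)$.
The recursion runs through $431652$, $431265$, $431256$, $143256$, $124356$ and the identity.
\end{example}

\section{Mori-Small Resolutions}

We now start from an arbitrary projective Mori-small resolution.
An ample divisor assigns a weight to each edge, and smoothness restricts which paths can have least weight.
We show that no weights on a neck satisfy this restriction, and deduce the main theorem.

Let $f\colon Y\to X_w$ be a projective Mori-small resolution.
The strict transforms $\widetilde D_e$ generate its Picard group, so we can fix an ample divisor $L=\sum_e\omega_e\widetilde D_e$.
The \emph{weight} of a path is the sum of $\omega_e$ over its edges.
A path is \emph{lightest} if no path with the same ends has smaller weight.
Subpaths of lightest paths are lightest.

A \emph{cross} is a path $c_1\prec\cdots\prec c_r$, with $r\ge1$, together with two distinct edges $(a,c_1),(a',c_1)$ and two distinct edges $(c_r,b),(c_r,b')$.
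It contains four paths from $\{a,a'\}$ to $\{b,b'\}$.

\begin{lemma}\label{lem:cross}
In every cross, at least one of these four paths is not lightest.
\end{lemma}

\begin{proof}
Suppose that all four are lightest, and let $A$ be the set of letters of the cross.
The pairs $a,a'$ and $b,b'$ are antichains.
So the edges of the subword $A$ are exactly those of the cross, and this subword contains the pattern $3412$.
By \cite{LS}, $X_A$ is singular.
We will show that $Y_A\to X_A$ is an isomorphism, which is a contradiction.

First we find a function $\lambda$ such that
\[
\omega'_e:=\omega_e-\lambda(y)+\lambda(x)\ge0
\]
for all edges $e=(x,y)$, with equality on the cross.
To the directed graph of edges, add the reverse of each edge $e$ of the cross, with weight $-\omega_e$.
The cross is a tree, so there is a function $\lambda_0$ on $A$ with $\omega_{(x,y)}=\lambda_0(y)-\lambda_0(x)$ on its edges.
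A closed walk is composed of reversed edges and of paths between letters of $A$.
By our assumption, each such piece from $x$ to $y$ has weight at least $\lambda_0(y)-\lambda_0(x)$.
So no closed walk has negative weight, and we can let $\lambda(y)$ be the least weight of a walk ending at $y$.

The divisor $L'=L-f^*D(\lambda)=\sum_e\omega'_e\widetilde D_e$ is effective and $f$-ample.
Let $\Delta\subseteq X_w$ be the union of the $D_e$ with $e$ not in the cross.
The open cell of $X_A$ lies in the open cell of $X_w$.
Its cells of codimension one lie in the open cells of the $D_e$ with $e$ in the cross.
Hence $\Delta\cap X_A$ has codimension at least two in $X_A$.

Let $y\in Y_A$, and let $U$ be an affine neighborhood of $f(y)$.
For some $N>0$, there is a section of $\cO(NL')$ over $f^{-1}(U)$ that generates at $y$.
View it as a rational function $g$, so that $1/g$ is a local equation of $NL'$ at $y$.
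As $X_w$ is normal, $g$ is regular on $U\smallsetminus\Delta$.
As $X_A$ is normal, the restriction of $g$ extends to a regular function on $U\cap X_A$.
So the restriction of $1/g$ to $Y_A$ is a unit at $y$.

Thus $L'$ is disjoint from $Y_A$, and the trivial line bundle is relatively ample for $Y_A\to X_A$.
This map is therefore finite and birational.
Since $X_A$ is normal, it is an isomorphism.
\end{proof}

\begin{theorem}\label{thm:main}
For $w\in S_n$, the following are equivalent.
\begin{enumerate}[(i)]
\item $X_w$ has a projective Mori-small resolution.
\item $X_w$ has a Mori-small Gelfand-MacPherson resolution.
\item $w$ has no neck.
\item $w$ is linked.
\end{enumerate}
In particular, if $w$ has a neck, then $X_w$ has no projective small resolution.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:linked} and Theorem~\ref{thm:GM} give (iii)$\Rightarrow$(iv)$\Rightarrow$(ii), and (ii)$\Rightarrow$(i) is clear.
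Assume (i), and suppose that $w$ has a neck of width $k$ with underlying set $H$.

A \emph{crowded cover} is a family of $k$ paths which start at the $k$ letters of $\ba$, end in some order at the $k$ letters of $\bb$, have union $H$, and are not pairwise disjoint.
By convexity, every path from $\ba$ to $\bb$ lies in $H$.
So crowded covers exist: join $a_j$ to $b_j$ through $C_j$ for $j<k$, and join $a_k$ to $b_k$ through $C_{k-1}$.
Choose a crowded cover of least total weight.

Let $\pi,\pi'$ be two of its paths that meet, and let $C$ be a maximal common subpath.
A path from $\ba$ to $\bb$ meets these antichains only in its ends, so $C$ is interior to both $\pi$ and $\pi'$.
The letters just before and just after $C$ on the two paths therefore complete it to a cross.
By Lemma~\ref{lem:cross}, one of the four paths of this cross is not lightest.
Exchanging the parts of $\pi$ and $\pi'$ after $C$ if necessary, we may assume that it is a subpath of $\pi$.
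Replace it by a lighter path $\sigma$ with the same ends.

The new family still covers $H$, because $C\subseteq\pi'$.
The ends of $\sigma$ do not form an edge, so $\sigma$ has an interior letter $d\in H$.
If $d$ lay on $\pi$, then $d\in C\subseteq\pi'$.
If not, $d$ lay on another path of the cover.
In both cases $d$ lies on two paths of the new family.
We have found a lighter crowded cover, a contradiction.
\end{proof}

\begin{remark}
Every Schubert variety in $G/P_I$ is of the form $G_w/P_I$ with $I\subseteq\tau(w)$, and $X_w$ is a locally trivial $P_I/B$-bundle over it.
A resolution of $G_w/P_I$ is Mori-small, crepant or small if and only if its base change to $X_w$ is.
The resolution in Theorem~\ref{thm:GM} is such a base change, because $I\subseteq I_m$.
So Theorem~\ref{thm:main}, and the existence criteria of the next section, hold in every partial flag variety of $G$.
\end{remark}

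\begin{example}
In $S_5$, only $45312$ has a neck.
Of the $26$ permutations in $S_6$ that contain $45312$, those without a neck are
\[
463152,\ 463512,\ 526413,\ 536412,\ 562413,\ 563142,\ 563412.
\]
This leaves $19$ permutations with a neck, in agreement with the number of Schubert varieties without a small resolution found in \cite[\S6]{La}.
\end{example}

\section{Gorenstein Schubert Varieties}

Throughout this section $X_w$ is Gorenstein, and resolutions are not assumed projective.
We first recover the obstruction by deforming a rational curve, in place of using an ample divisor.
Then we compute the fibers of an arbitrary crepant resolution, which decides whether it is small.

\begin{proposition}\label{prop:curve}
Suppose that $X_w$ has a crepant resolution.
Let $\ba,\bb$ be antichains with $a_i\prec b_i$ for all $i$.
Then
\[
\sum_i\bigl(h(a_i,b_i)-1\bigr)\le\#\{c\mid a_i\prec c\prec b_i\text{ for some }i\}.
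\]
\end{proposition}

\begin{proof}
Let $Y$ be the resolution.
It is Mori-small, so Lemma~\ref{lem:action} applies.
The antichains are disjoint; put $A=\ba\cup\bb$.
Let $\alpha\colon\bP^1\to Y$ extend the curve in the open cell with $u_{a_ib_i}=z$ for all $i$ and all other coordinates zero.
It is fixed pointwise by the subtorus $T'\supseteq T_A$ on which $\epsilon_{a_i}=\epsilon_{b_i}=:\chi_i$ for all $i$.
Let $V$ be the space of sections of $\alpha^*T_Y$ that vanish at $z=0$.

The vector fields coming from $B$ generate $\alpha^*T_Y$ generically, so this bundle is a sum of line bundles of nonnegative degree.
Therefore $\dim V=-K_Y\cdot\alpha$.
Also, the scheme $\mathcal H$ of morphisms $\bP^1\to Y$ sending $0$ to $\alpha(0)$ is smooth at $\alpha$, with tangent space $V$ \cite[II.1.7]{Ko}.

By Facts~\ref{facts:divisors}~(b), $D(\lambda)$ has degree $\sum_i(\lambda(b_i)-\lambda(a_i))$ on $\alpha$.
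So \eqref{eq:discrepancy} gives
\[
\dim V=\sum_i\bigl(\pos(b_i)-\pos(a_i)+h(a_i,b_i)\bigr).
\]
The $T_A$-invariant summand of $\alpha^*T_Y$ is $\alpha^*T_{Y_A}$.
The subword $A$ has the rank function that is $0$ on $\ba$ and $1$ on $\bb$, so $X_A$ is Gorenstein and terminal.
As $\alpha$ meets the open cell, we get
\[
\dim V^{T_A}=-K_{Y_A}\cdot\alpha\le-K_{X_A}\cdot\alpha=\sum_i\bigl(\pos_A(b_i)-\pos_A(a_i)+1\bigr),
\]
where $\pos_A$ denotes position in the subword.
For $c\notin A$, let $J_c$ be the set of $i$ such that $c$ stands between $a_i$ and $b_i$ in the word.
Subtracting gives
\begin{equation}\label{eq:lower}
\dim V/V^{T_A}\ge\sum_{c\notin A}\#J_c+\sum_i\bigl(h(a_i,b_i)-1\bigr).
\end{equation}

For an upper bound, embed $V$ in the corresponding space of sections of $T_{G/B}$ along $\alpha$, and decompose under $T'$.
For distinct $c,c'\notin A$, the summand of weight $\epsilon_c-\epsilon_{c'}$ is a trivial bundle, so it contributes nothing.
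The summands of weights $\pm(\epsilon_c-\chi_i)$ form the normal bundle of the curve $u_{a_ib_i}=z$ in the flag variety of $\bC^{\{a_i,c,b_i\}}$.
If $i\notin J_c$, this curve is a fiber of a projection to $\bP^2$, and the normal bundle is trivial.
If $i\in J_c$, the normal bundle is $\cO(1)^2$, and its sections vanishing at $0$ are spanned by $z\partial_{a_ic}$ and $z\partial_{cb_i}$.
Put
\[
J_c'=\{i\in J_c\mid z\partial_{a_ic}\in V\},\qquad J_c''=\{i\in J_c\mid z\partial_{cb_i}\in V\}.
\]
Then
\begin{equation}\label{eq:upper}
\dim V/V^{T_A}=\sum_{c\notin A}(\#J_c'+\#J_c'')\le\sum_{c\notin A}\bigl(\#J_c+\#(J_c'\cap J_c'')\bigr).
\end{equation}
If $i\in J_c'\cap J_c''$, then both vectors are tangent to the open cell, so $a_i\prec c\prec b_i$.
By \eqref{eq:lower} and \eqref{eq:upper}, it remains to prove that $\#(J_c'\cap J_c'')\le1$.

Suppose that $i<j$ with $i\in J_c'$ and $j\in J_c''$.
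Choose local coordinates on $\mathcal H$ at $\alpha$ that are $T'$-eigenvectors.
They give a $T'$-equivariant deformation of $\alpha$ over $\bC[\xi,\eta]/(\xi^2,\eta^2)$ with first order part $\xi z\partial_{a_ic}+\eta z\partial_{cb_j}$.
The coefficient of $\xi\eta$ has weight $\chi_j-\chi_i$.
The only direction of this weight in the open cell is $\partial_{a_ib_j}$, so the coefficient is $g(z)\partial_{a_ib_j}$ for a polynomial $g$.

The letters $a_i,a_j,c,b_i,b_j$ occur in this order.
The deformed flags split as a flag in the corresponding $\bC^5$ and a flag in the coordinate complement.
This is a closed condition, so it holds along all of $\bP^1$.
The line and the hyperplane of the flag in $\bC^5$ have homogeneous coordinates
\[
(1,\ 0,\ \xi z,\ z,\ \xi\eta g)\qquad\text{and}\qquad(\xi\eta(z^2-g),\ -z,\ -\eta z,\ 0,\ 1).
\]
Both are deformations of maps $\bP^1\to\bP^4$ of degree one.
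So each vector, after multiplication by a unit $d(z)$, has entries of degree at most one.
The entries $1$ and $\pm z$ show that $d$ is constant.
Hence both $g$ and $z^2-g$ have degree at most one, which is absurd.
\end{proof}

\begin{theorem}\label{thm:crepant}
A Gorenstein Schubert variety $X_w$ has a crepant resolution if and only if $w$ has no neck.
In that case it has a crepant Gelfand-MacPherson resolution.
\end{theorem}

\begin{proof}
If there is no neck, apply Theorem~\ref{thm:main}.
In a neck we have $h(a_j,b_j)-1\ge\#C_j$ for $j<k$, and $h(a_k,b_k)-1\ge1$.
By convexity, every letter counted in Proposition~\ref{prop:curve} lies in some $C_j$.
So the inequality of that proposition fails.
\end{proof}

\begin{example}
Let $w$ consist of increasing blocks of sizes $n_1,\ldots,n_r$, with the letters of each block larger than those of the next.
Then $X_w$ is Gorenstein, and it has a crepant resolution if and only if $(n_1,\ldots,n_r)$ is unimodal.
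Indeed, a neck of width $k$ has $\ba$ and $\bb$ in two blocks of size at least $k$, and its $k-1$ chains cover the blocks in between.
Conversely, a valley $n_i>n_{i+1}=\cdots=n_{l-1}<n_l$ gives a neck of width $n_{i+1}+1$.
For the sizes $(k,k-1,k)$, the only necks have width $k$.
\end{example}

Let $T_v$ be the standard basis of the Hecke algebra over $\mathbf Q(q^{1/2})$, with $T_s^2=(q-1)T_s+q$, and put $[h]=1+q+\cdots+q^{h-1}$.
Let $E$ denote the Hodge-Deligne polynomial, with $q$ the product of its two variables.
Fix a reduced expression $w=s_1\cdots s_\ell$.
The next result computes the local form of Batyrev's stringy $E$-function \cite{Ba}; Perrin \cite{Pe} used stringy Euler numbers to rule out small resolutions.

\begin{proposition}\label{prop:fibers}
For every crepant resolution $f\colon Y\to X_w$,
\begin{equation}\label{eq:product}
\sum_{v\le w}E\bigl(f^{-1}(\dot vB)\bigr)\,T_v=\Bigl(T_{s_1}+\frac1{[h_1]}\Bigr)\cdots\Bigl(T_{s_\ell}+\frac1{[h_\ell]}\Bigr).
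\end{equation}
\end{proposition}

\begin{proof}
For $J\subseteq\{1,\ldots,\ell\}$, let $Z_J^\circ$ be the set of points of $Z$ that lie on $Z_j$ exactly for $j\in J$.
On a common resolution of $Y$ and $Z$, apply the change of variables formula of motivic integration to the arcs centered over $\dot vB$ (see \cite{DL} or \cite[\S\S3.6, 3.8]{Ve}).
By \eqref{eq:discrepancy}, it gives
\[
E\bigl(f^{-1}(\dot vB)\bigr)=\sum_JE\bigl(Z_J^\circ\cap\nu^{-1}(\dot vB)\bigr)\prod_{j\in J}\frac{q-1}{q^{h_j}-1}.
\]
The stratum $Z_J^\circ$ is the twisted product of the cells $B\dot s_jB$ with $j\notin J$, modulo $B$.
So $E(Z_J^\circ\cap\nu^{-1}(\dot vB))$ is the coefficient of $T_v$ in $\prod_{j\notin J}T_{s_j}$.
\end{proof}

Following \cite{Deo,BW}, a \emph{mask} is a sequence $\sigma\in\{0,1\}^\ell$.
Put $v_j=s_1^{\sigma_1}\cdots s_j^{\sigma_j}$.
For $t\in\{0,1\}$, let $\mathsf U_t(\sigma)$ be the set of $j$ with $\sigma_j=t$ and $v_{j-1}s_j>v_{j-1}$, and let $\mathsf D_t(\sigma)$ be the set of $j$ with $\sigma_j=t$ and $v_{j-1}s_j<v_{j-1}$.

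\begin{theorem}\label{thm:small}
Let $X_w$ be Gorenstein, and fix any reduced expression of $w$.
The following are equivalent.
\begin{enumerate}[(i)]
\item $X_w$ has a small resolution.
\item $X_w$ has a small Gelfand-MacPherson resolution.
\item $w$ has no neck, and every mask $\sigma\neq(1,\ldots,1)$ satisfies
\begin{equation}\label{eq:mask}
\#\mathsf D_0(\sigma)<\sum_{j\in\mathsf U_0(\sigma)}(2h_j-1).
\end{equation}
\end{enumerate}
If they hold, then every crepant resolution of $X_w$ is small, the product \eqref{eq:product} equals $\sum_vP_{v,w}(q)T_v$, and
\[
\sum_i\dim IH^{2i}(X_w)\,q^i=\prod_{x\prec y}\frac{[h(x,y)+1]}{[h(x,y)]}.
\]
\end{theorem}

\begin{proof}
Small resolutions of $X_w$ are crepant.
By Theorem~\ref{thm:crepant}, the equivalences follow once we show that a crepant resolution $f$ is small if and only if \eqref{eq:mask} holds for all $\sigma\neq(1,\ldots,1)$.
We have
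\[
T_v\Bigl(T_s+\frac1{[h]}\Bigr)=
\begin{cases}
T_{vs}+[h]^{-1}T_v,&vs>v,\\
qT_{vs}+q^h[h]^{-1}T_v,&vs<v.
\end{cases}
\]
So the coefficient of $T_v$ in \eqref{eq:product} is a sum over the masks with $v_\ell=v$.
The term of $\sigma$ is a rational function with leading coefficient one and degree
\[
d(\sigma)=\#\mathsf D_0+\#\mathsf D_1-\sum_{j\in\mathsf U_0}(h_j-1).
\]
Hence $\dim f^{-1}(\dot vB)$ is the largest of these $d(\sigma)$.
As $f$ is $B$-equivariant, it is small if and only if $2d(\sigma)<\ell(w)-\ell(v_\ell)$ for all $\sigma\neq(1,\ldots,1)$.
Since $\ell(w)-\ell(v_\ell)=\#\mathsf U_0+\#\mathsf D_0+2\#\mathsf D_1$, this is \eqref{eq:mask}.

Now assume that $f$ is small.
The element
\[
q^{-1/2}\Bigl(T_s+\frac1{[h]}\Bigr)=q^{-1/2}(T_s+1)-q^{1/2}\frac{[h-1]}{[h]}
\]
is fixed by the Kazhdan-Lusztig involution.
The coefficients in \eqref{eq:product} lie in $\mathbf Z[q]$, that of $T_w$ is one, and that of $T_v$ has degree less than $(\ell(w)-\ell(v))/2$ for $v<w$.
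These properties characterize the $P_{v,w}$ \cite{KL1}.
The last formula follows from \cite{KL2} by applying the character $T_v\mapsto q^{\ell(v)}$.
\end{proof}

\begin{remark}
If $w$ avoids $321$, then $X_w$ is Gorenstein, there is no neck, and all $h_j=1$.
In this case \eqref{eq:mask} is Deodhar's condition, which Billey-Warrington \cite{BW} identify with hexagon avoidance.
The product \eqref{eq:product} is a specialized Yang-Baxter element in the sense of \cite{LLT}.
Kirillov-Lascoux \cite{KiL} found factorizations of this kind for grassmannians.
\end{remark}

\section{$A_6$}

We conclude by showing that (i) and (ii) of Theorem~\ref{thm:small} are not equivalent for general $w$.
By the classification in \cite[\S6]{La}, there is no such example in $S_n$ for $n\le6$.
The small resolution comes from the graph embedding of a covexillary Schubert variety, as in Singh \cite{Si}.

Let $w=7324651$, so $\ell(w)=13$ and $\tau(w)=\{1,2,5,6\}$.
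We have $w=w^{-1}$, with ascents only in positions $3$ and $4$.
So $X_w$ is defined by the rank conditions on $F_i\cap\bC^j$ for $i,j\in\{3,4\}$, and these reduce to
\begin{equation}\label{eq:conditions}
\dim(F_3\cap\bC^3)\ge2,\qquad\dim(F_4\cap\bC^4)\ge3.
\end{equation}

\begin{theorem}\label{thm:counter}
The Schubert variety $X_{7324651}$ has a projective small resolution, but it has no small resolution of the form \eqref{eq:mu}.
\end{theorem}

\begin{proof}
Sending $g$ to its graph $\Gamma$ embeds $GL(7,\bC)$ as an open subset of the grassmannian of $7$-planes in $\bC^7\oplus\bC^7$.
By \eqref{eq:conditions}, it identifies $G_w$ with an open subset of the grassmannian Schubert variety
\[
\dim\Gamma\cap(\bC^3\oplus\bC^3)\ge2,\qquad\dim\Gamma\cap(\bC^4\oplus\bC^4)\ge3.
\]
By \cite{Ze}, this variety has a small resolution inside a product of grassmannians, equivariant for the stabilizer of the two subspaces.
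That stabilizer contains $B$ acting on the first summand, which induces right translation on $G_w$.
Restrict the resolution to $G_w$.
Since $G_w\to X_w$ is a Zariski locally trivial $B$-bundle, the resolution descends to a small resolution of $X_w$.
An equivariant ample line bundle descends too, so the resolution is projective.

Suppose now that $X_w$ has a small resolution of the form \eqref{eq:mu}.
By \cite[\S5]{La}, it is of the form \eqref{eq:GM}.
Take $m$ minimal.
Then $m\ge1$, and $I=I_m$ is a subset of $\tau(w)$ not contained in $I_{m-1}$.
Choose $j\in I\smallsetminus I_{m-1}$.
The diagram automorphism fixes $w$, so we may assume that $j\in\{1,2\}$.

Put $J=I\smallsetminus\{j\}$ and $G_u=P_{I_0}\cdots P_{I_{m-1}}P_J$.
The resolution factors as a surjection followed by
\[
\mu'\colon G_u\times^{P_J}P_I/B\to X_w.
\]
So $\mu'$ is birational, and its fibers satisfy the inequalities that define smallness.
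We have $u\in wW_I$, $J\subseteq\tau(u)$ and $\ell(u)=\ell(w)-\ell(w_I)+\ell(w_J)$, which force $u=ww_Iw_J$.

The fiber of $\mu'$ over $F$ is a variety of $j$-dimensional subspaces $F'$.
Table~\ref{table} gives the conditions on $F'$ in each of the four possible cases.
It also gives a Schubert variety $X_v\subseteq X_w$, on which we have respectively $F_2\subseteq\bC^3$, $F_1\subseteq\bC^2$, $\bC^2\subseteq F_3$ and $F_3=\bC^3$.
In each case the fibers over $X_v$ have dimension equal to half its codimension.
This contradicts smallness.
\end{proof}

\begin{table}[h]
\caption{The possible last steps for $w=7324651$}\label{table}
\small
\begin{tabular}{cc|c|l|ccc}
$I\cap\{1,2\}$&$j$&$u$&conditions on $F'$&$v$&codim&fiber\\
\hline
$\{1\}$&1&3724651&$F'\subseteq F_2\cap\bC^3$&3274651&2&$\bP^1$\\
$\{2\}$&2&7234651&$F_1\subseteq F'\subseteq F_3$, $F'\cap\bC^2\ne0$&2734651&2&$\bP^1$\\
$\{1,2\}$&1&2734651&$F'\subseteq F_3\cap\bC^2$&7214653&2&$\bP^1$\\
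$\{1,2\}$&2&3274651&$F'\subseteq F_3\cap\bC^3$&3217654&4&$\bP^2$
\end{tabular}
\end{table}

\end{document}
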